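\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\d{\partial}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the uniform convergence of conditional distributions
for absorbed one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This note deals with one-dimensional diffusions conditioned on survival. Champagnat and Villemonais characterized those whose
  conditional laws converge exponentially fast in total variation, uniformly in the initial law. We give a short and
  self-contained proof of their theorem, for arbitrary speed measures. It rests on the top eigenfunction of the Green kernel and
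  on one inequality obtained by letting a path cross another. We also show that the survival estimate in their criterion is not a
  consequence of the boundary classification.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note is about the long-time behaviour of a one-dimensional diffusion $(X_t,t\geq 0)$ conditioned on survival. We take $X$ on
natural scale in $[0,\infty)$, with speed measure $m$, and absorbed at $\d=0$ at an almost surely finite time $\tau_\d$. A
probability measure $\alpha$ on $(0,\infty)$ is a \emph{quasi-stationary distribution} if
$\P_\alpha(X_t\in\cdot\mid t<\tau_\d)=\alpha$ for every $t\geq 0$.

The question is whether there are a probability measure $\alpha$ on $(0,\infty)$ and constants $C,\gamma>0$ such that
\begin{equation}
  \label{eq:cv}
  \left\|\P_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\right\|_{TV}\leq Ce^{-\gamma t}
\end{equation}
for every $t\geq 0$ and every initial law $\mu$ on $(0,\infty)$. Champagnat and Villemonais~\cite[Thm.\,4.1]{CV18} showed that
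this happens exactly under the following condition.
\begin{description}
\item[\textmd{(B)}] $X$ comes down from infinity and, for some $t_1,A>0$,
  \begin{equation}
    \label{eq:B}
    \P_x(t_1<\tau_\d)\leq Ax,\quad\forall x>0.
  \end{equation}
\end{description}
They also expressed the density of $\alpha$ with respect to $m$ and showed that $\alpha$ has a finite mean. Our purpose is to give
a short proof of all these statements, collected in Theorem~\ref{thm:main} below.

The proof has two ingredients. The first one is a bounded positive eigenfunction $\varphi$ of the Green kernel $2(x\wedge y)$.
Since this kernel is symmetric, $\varphi\,dm$ is proportional to a quasi-stationary distribution, whose density and mean can be
read off directly. The second one is the inequality
\begin{equation}
  \label{eq:intro-cross}
  \P_x(X_t\in\cdot\,,\ t<\tau_\d)\geq\big[x\wedge 1-\P_x(t<\tau_\d)\big]\,\nu_t,\quad\forall x>0,
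\end{equation}
where the measure $\nu_t\neq 0$ does not depend on $x$. It holds because a path which visits $[1,\infty)$ and is absorbed by time
$t$ must meet every path which stays in $(0,1)$ until time $t$. Under~(B), the bracket is at least $(x\wedge 1)/2$ for large $t$,
and~\eqref{eq:intro-cross} becomes Doeblin's condition for the Doob transform of $X$ by $\varphi$.

\bigskip

The original proof, extended to diffusions with killing in~\cite{CV17}, goes through the general criterion of~\cite{CV16}. One
condition of this criterion is checked by an estimate on the escape from $0$, followed by a coupling. The other one, a
Harnack inequality for survival probabilities, is checked by means of exponential moments of descent times. The eigenfunction is
then supplied by~\cite{CV16}, and is related to $\alpha$ by a reversibility lemma which involves the domain of the generator. Here,
\eqref{eq:intro-cross} replaces both the escape estimate and the coupling step, and the other steps are not needed. We only quote
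three textbook facts on diffusions and the existence of an extreme eigenvalue for a symmetric Hilbert--Schmidt operator. On the
other hand, we rely on the form of the Green kernel, whereas the method of~\cite{CV18} also adapts to some processes with jumps.

Several ideas below come from earlier work. Our coupling is a variant of the one in~\cite[Sec.\,5.1, Step~2]{CV18}, which applies
to starting points bounded away from $0$. The new point is to make the path climb before it is absorbed, so that all starting
points are handled at once. A subtraction similar to the bracket in~\eqref{eq:intro-cross} is used for hitting times
in~\cite[Sec.\,3.2]{CCV}. The easy implication \eqref{eq:cv}$\Rightarrow$(B) is proved as in~\cite{CV18}. The general plan (an
eigenfunction of the Green operator, then a minorization for the Doob transform) is that of Bena\"im, Champagnat, O\c{c}afrain and
Villemonais~\cite{BCOV}, who work in relatively compact domains and obtain constants depending on the initial law. The existence
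and boundedness of $\varphi$ are known~\cite{Littin,Takeda,NY}, and we only give a quick derivation. For the role of the domination
of survival probabilities by $\varphi$, see Kaleta and Schilling~\cite{KS}. Yamato~\cite{Yamato} obtains exponential convergence by
another route, through the compactness of the semigroup.

The closest work on diffusions is that of He and Zhang~\cite{HZ}. They treat equations $dY_t=dB_t-q(Y_t)dt$ with
$q\in C^1((0,\infty))$, combining spectral theory with a Foster--Lyapunov criterion for the Doob transform. Their Theorem~1.1
asserts~\eqref{eq:cv} whenever $\infty$ is an entrance boundary and $0$ is regular or exit. This would make~\eqref{eq:B}
superfluous, a possibility raised as an open problem in~\cite[Sec.\,1]{CV18}. We give an example, in the class considered
in~\cite{HZ}, for which~\eqref{eq:B} and~\eqref{eq:cv} both fail. That assertion therefore requires an additional hypothesis when
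$0$ is exit. The example plays no part in the proof of Theorem~\ref{thm:main}.

Section~\ref{sec:reminders} fixes the notation and lists the facts that we use. The two ingredients are established in
Section~\ref{sec:tools}. Section~\ref{sec:results} states the theorem and presents the example, and Section~\ref{sec:proofs}
contains the remaining proofs.

\section{Reminders on absorbed diffusions}
\label{sec:reminders}

Throughout, $X$ is a regular diffusion on natural scale in $[0,\infty)$, absorbed at $0$. In particular, it is strong Markov and
has continuous paths. We write $T_y$ for the hitting time of $y$, and assume that $\tau_\d=T_0$ is a.s.\ finite. The speed measure
$m$ is any locally finite measure on $(0,\infty)$ which charges every nonempty open set. All functions are Borel functions on
$(0,\infty)$, extended by the value $0$ at $0$. We set
\[
  P_tf(x)=\E_x[f(X_t);\,t<\tau_\d],\qquad u_t(x)=\P_x(t<\tau_\d),\qquad h(x)=x\wedge 1,
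\]
and $\|\mu\|_{TV}=\sup_{|f|\leq 1}|\mu(f)|$. One says that $X$ \emph{comes down from infinity} if $\inf_{x>y}\P_x(T_y<t)>0$ for
some $y,t>0$.

The following facts can be found in~\cite[Ch.\,23]{Kallenberg}.
\begin{description}
\item[\textmd{(F1)}] For $0\leq a<x<b$, $\P_x(T_b<T_a)=(x-a)/(b-a)$. Hence, for all $x,b>0$, the probability under $\P_x$ that $X$
  visits $[b,\infty)$ is $(x/b)\wedge 1$.
\item[\textmd{(F2)}] For $f\geq 0$ and $x>0$,
  \[
    Gf(x):=\int_0^\infty P_sf(x)\,ds=2\int_0^\infty(x\wedge y)f(y)\,m(dy).
  \]
\item[\textmd{(F3)}] $\tau_\d<\infty$ a.s.\ iff $\int_0^1y\,m(dy)<\infty$, and $X$ comes down from infinity iff
  $\int_1^\infty y\,m(dy)<\infty$.
\end{description}
Formula (F2) is the monotone limit of Green's formula on bounded intervals. By~(F3), in our setting, coming down from infinity
amounts to
\[
  M:=\int_0^\infty y\,m(dy)<\infty.
\]

We also need two elementary remarks. First, $u_t$ is non-decreasing, since a path started from $x$ visits every $y\in(0,x)$ before
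its absorption. Second,
\begin{equation}
  \label{eq:stay}
  \P_x(t<\tau_\d\wedge T_b)>0,\quad\forall\,0<x<b,\ \forall t\geq 0.
\end{equation}
To see this, let $R$ be the time of the first return to $x$ after hitting $(x+b)/2$. By~(F1), $\P_x(R<\tau_\d\wedge T_b)>0$. As
$R>0$, there is $\varepsilon>0$ such that $p:=\P_x(\varepsilon<R<\tau_\d\wedge T_b)>0$, and the strong Markov property gives
$\P_x(n\varepsilon<\tau_\d\wedge T_b)\geq p^n$ for all $n$. In particular $u_t>0$, so the conditional laws in~\eqref{eq:cv} are
well defined.

\section{The Green kernel and the crossing of paths}
\label{sec:tools}

The two lemmas of this section are independent of each other, and neither uses~\eqref{eq:B}.

\subsection{A bounded eigenfunction}

\begin{lem}
  \label{lem:eigen}
  If $M<\infty$, there exist $\lambda_0,c>0$ and a function $\varphi$ such that
  \[
    \varphi=\lambda_0G\varphi\qquad\text{and}\qquad c\,h\leq\varphi\leq 1.
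  \]
  Moreover, for all $t\geq 0$ and all $f\geq 0$ with $m(\varphi f)<\infty$,
  \begin{equation}
    \label{eq:eigen}
    P_t\varphi=e^{-\lambda_0t}\varphi\qquad\text{and}\qquad m(\varphi P_tf)=e^{-\lambda_0t}\,m(\varphi f).
  \end{equation}
\end{lem}

\begin{proof}
  Since $(x\wedge y)^2\leq xy$, the kernel of $G$ belongs to $L^2(m\otimes m)$. Thus $G$ is a nonzero compact self-adjoint operator
  on $L^2(m)$, and there is a real unit vector $\psi$ with $G\psi=\pm\|G\|\psi$ (see~\cite[Ch.\,VI]{RS}). The kernel being positive,
  $\langle G|\psi|,|\psi|\rangle\geq|\langle G\psi,\psi\rangle|=\|G\|$. The equality case of the Cauchy--Schwarz inequality then
  gives $G|\psi|=\|G\|\,|\psi|$ in $L^2(m)$. Put $\lambda_0=1/\|G\|$ and
  \[
    \varphi(x)=2\lambda_0\int_0^\infty(x\wedge y)\,|\psi(y)|\,m(dy),\quad\forall x>0.
  \]
  This function is positive, and it is finite because $y\mapsto x\wedge y$ is in $L^2(m)$. It equals $|\psi|$ $m$-almost
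  everywhere, so $\varphi=\lambda_0G\varphi$ everywhere.

  The last display shows that $\varphi(x)$ is non-decreasing and that $\varphi(x)/x$ is non-increasing. Consequently,
  \[
    \varphi\geq\varphi(1)\,h\qquad\text{and}\qquad(x\wedge y)\,\varphi(y)\leq y\,\varphi(x),\quad\forall x,y>0.
  \]
  Choose $b$ such that $2\lambda_0\int_{(b,\infty)}y\,m(dy)\leq 1/2$. Splitting the integral $\lambda_0G\varphi(x)$ at $b$, we get
  \[
    \varphi(x)\leq 2\lambda_0M\varphi(b)+\tfrac12\varphi(x).
  \]
  So $\varphi$ is bounded. We normalize it by $\sup\varphi=1$ and take $c=\varphi(1)$.

  Finally, let $v(t)$ denote either $P_t\varphi(x)$ or $m(\varphi P_tf)$. Insert $\varphi=\lambda_0G\varphi$ and, in the second
  case, use the symmetry of the kernel of $G$. Since $P_tG=GP_t=\int_t^\infty P_s\,ds$, we obtain in both cases
  $v(t)=\lambda_0\int_t^\infty v(s)\,ds$ for all $t\geq 0$, with $v(0)<\infty$. Hence $v$ is continuous and $v'=-\lambda_0v$, which
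  gives~\eqref{eq:eigen}.
\end{proof}

\subsection{A crossing inequality}

For $t>0$, define a measure $\nu_t$ on $(0,1)$ by
\[
  \nu_t(f)=\E_{1/2}[f(X_t);\,t<\tau_\d\wedge T_1].
\]
By~\eqref{eq:stay}, its mass belongs to $(0,1)$.

\begin{lem}
  \label{lem:cross}
  For all $x,t>0$ and all $f\geq 0$,
  \[
    P_tf(x)\geq\big(h(x)-u_t(x)\big)\,\nu_t(f).
  \]
\end{lem}

\begin{proof}
  Let $X$ start from $x$, let $Y$ be an independent copy of the diffusion started from $1/2$, and let
  $\theta=\inf\{s\geq 0:X_s=Y_s\}$. Once either path is fixed, $\theta$ is a stopping time for the other one. Since
  $X_\theta=Y_\theta$ on $\{\theta\leq t\}$, the strong Markov property, applied to each process in turn, gives
  \begin{equation}
    \label{eq:switch}
    \E[f(X_t);\,\theta\leq t]=\E[P_{t-\theta}f(X_\theta);\,\theta\leq t]=\E[f(Y_t);\,\theta\leq t].
  \end{equation}
  Consider the independent events
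  \begin{align*}
    E_X&=\{X\text{ visits }[1,\infty)\text{ and is absorbed by time }t\},\\
    E_Y&=\{0<Y_s<1\text{ for all }s\leq t\}.
  \end{align*}
  By~(F1), $\P(E_X)\geq h(x)-u_t(x)$. On $E_X\cap E_Y$, the continuous function $X-Y$ takes both signs on $[0,t]$, so
  $\theta\leq t$. Therefore~\eqref{eq:switch} yields
  \[
    P_tf(x)\geq\E[f(Y_t);\,E_X\cap E_Y]=\P(E_X)\,\nu_t(f).\qedhere
  \]
\end{proof}

\section{Quasi-stationary behaviour of the diffusion}
\label{sec:results}

\subsection{Uniform exponential convergence}

\begin{thm}[Champagnat and Villemonais~\cite{CV18}]
  \label{thm:main}
  Let $X$ be a diffusion on natural scale in $[0,\infty)$ with speed measure $m$, absorbed at $0$ in a.s.\ finite time. The
  following are equivalent.
  \begin{description}
  \item[\textmd{(i)}] Condition~\textup{(B)} holds.
  \item[\textmd{(ii)}] For some probability measure $\alpha$ on $(0,\infty)$ and some $C,\gamma>0$, the bound~\eqref{eq:cv} holds
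    for all $t\geq 0$ and all initial laws $\mu$ on $(0,\infty)$.
  \end{description}
  When they hold, $\alpha$ is the only quasi-stationary distribution of $X$, and $\P_\alpha(t<\tau_\d)=e^{-\lambda_0t}$ for some
  $\lambda_0>0$. Furthermore, $\alpha\ll m$,
  \begin{equation}
    \label{eq:density}
    \frac{d\alpha}{dm}(x)=2\lambda_0\int_0^\infty(x\wedge y)\,\alpha(dy)
    \qquad\text{and}\qquad\int_0^\infty y\,\alpha(dy)<\infty.
  \end{equation}
\end{thm}

The proof occupies Subsections~\ref{sec:direct} and~\ref{sec:converse}.

\subsection{On Condition~(B)}

The next result, proved in Subsection~\ref{sec:proof-prop}, shows that~\eqref{eq:B} is a real restriction on $m$.

\begin{prop}
  \label{prop:necessary}
  Condition~\textup{(B)} implies that
  \[
    \limsup_{x\to 0}\ x\log(1/x)\,m([x,\infty))<\infty.
  \]
\end{prop}

\paragraph{Example.}
Let $\chi$ be a smooth probability density supported in $[1,2]$, let $x_k=\exp(-8^k)$, and take $m(dx)=\rho(x)\,dx$ with
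\[
  \rho(x)=\frac{1}{(x+2)^2\log^2(x+2)}+\sum_{k\geq 1}\frac{4^{-k}}{x_k^2}\,\chi\Big(\frac{x}{x_k}\Big).
\]
The $k$-th term of the sum contributes at most $2\cdot 4^{-k}$ to $M$. Hence $M<\infty$, so that $X$ is absorbed in finite time and
comes down from infinity. However,
\[
  x_k\log(1/x_k)\,m([x_k,\infty))\geq 8^k\,4^{-k}=2^k.
\]
Thus~(B) fails, and so does~\eqref{eq:cv} by Theorem~\ref{thm:main}.

The function $F(x)=\int_0^x\sqrt{\rho(y)}\,dy$ is finite, since the $k$-th term contributes at most $2^{-k}$, and it is unbounded.
It is therefore a smooth diffeomorphism of $(0,\infty)$. As $dX_t=\rho(X_t)^{-1/2}dB_t$, It\^o's formula shows that $F(X)$ solves
$dY_t=dB_t-q(Y_t)dt$ with $q$ smooth on $(0,\infty)$. For this equation, $0$ is exit, $\infty$ is entrance, and~\eqref{eq:cv} fails.

\section{Proof of the results of Section~\ref{sec:results}}
\label{sec:proofs}

\subsection{Proof that (B) implies~\eqref{eq:cv} and~\eqref{eq:density}}
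\label{sec:direct}

Assume~(B). Then $M<\infty$, and we let $\lambda_0$, $c$ and $\varphi$ be as in Lemma~\ref{lem:eigen}.

\medskip\noindent
\textit{Step 1: choice of a time $t_0$.}\\
By~\eqref{eq:B}, $u_{t_1}\leq(A\vee 1)h$. By~(F2) and Markov's inequality, $u_s\leq G1/s\leq 2M/s$. Hence
$u_{t_1+s}=P_{t_1}u_s\leq 2M(A\vee 1)h/s$, and we can fix $t_0>0$ such that $u_{t_0}\leq h/2$. Since $\varphi\leq 1$, the first
identity in~\eqref{eq:eigen} gives $e^{-\lambda_0t}\varphi\leq u_t$ for all $t\geq 0$. In particular,
\begin{equation}
  \label{eq:chain}
  e^{-\lambda_0t_0}\varphi\leq u_{t_0}\leq\frac h2\leq\frac{\varphi}{2c}.
\end{equation}

\medskip\noindent
\textit{Step 2: the quasi-stationary distribution.}\\
By~\eqref{eq:chain}, $m(\varphi)\leq e^{\lambda_0t_0}M/2<\infty$, so we can define
\[
  \alpha(dx)=\frac{\varphi(x)\,m(dx)}{m(\varphi)}.
\]
The second identity in~\eqref{eq:eigen} reads $\alpha P_t=e^{-\lambda_0t}\alpha$. Thus $\alpha$ is quasi-stationary and
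$\P_\alpha(t<\tau_\d)=e^{-\lambda_0t}$. The first part of~\eqref{eq:density} is the relation $\varphi=\lambda_0G\varphi$ divided by
$m(\varphi)$. The second part holds because $\varphi\leq 1$ and $M<\infty$.

\medskip\noindent
\textit{Step 3: Doeblin's condition for the Doob transform.}\\
By~\eqref{eq:eigen}, the operators
\[
  Q_tg=\frac{e^{\lambda_0t}P_t(\varphi g)}{\varphi}
\]
form a Markov semigroup on $(0,\infty)$, with invariant probability measure $\beta(g)=\alpha(\varphi g)/\alpha(\varphi)$.
By~\eqref{eq:chain}, we have $h-u_{t_0}\geq h/2\geq e^{-\lambda_0t_0}\varphi$, so Lemma~\ref{lem:cross} gives
\[
  Q_{t_0}g(x)\geq\nu_{t_0}(\varphi g),\quad\forall x>0,\ \forall g\geq 0.
\]
Put $\delta=\nu_{t_0}(\varphi)\in(0,1)$ and $\osc g=\sup g-\inf g$. Each measure $Q_{t_0}(x,\cdot)$ is the sum of
$\varphi\,d\nu_{t_0}$, which does not depend on $x$, and of a nonnegative measure of mass $1-\delta$. Therefore
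$\osc(Q_{t_0}g)\leq(1-\delta)\osc g$ for bounded $g$. No $Q_s$ increases the oscillation, and $\beta(g)=\beta(Q_sg)$ lies between
$\inf Q_sg$ and $\sup Q_sg$. Hence
\begin{equation}
  \label{eq:doeblin}
  |Q_sg(x)-\beta(g)|\leq(1-\delta)^{\lfloor s/t_0\rfloor}\osc g,\quad\forall x>0,\ \forall s\geq 0.
\end{equation}

\medskip\noindent
\textit{Step 4: conclusion.}\\
Let $|f|\leq 1$, $\bar f=f-\alpha(f)$ and $g=P_{t_0}\bar f/\varphi$. Then $\beta(g)=0$ by Step~2, and
$|g|\leq 2u_{t_0}/\varphi\leq 1/c$ by~\eqref{eq:chain}. For $t\geq t_0$, we deduce from~\eqref{eq:doeblin} and from
$e^{-\lambda_0t}\varphi\leq u_t$ that
\[
  |P_t\bar f|=e^{-\lambda_0(t-t_0)}\,\varphi\,|Q_{t-t_0}g|
  \leq\frac{2e^{\lambda_0t_0}}{c}\,(1-\delta)^{\lfloor t/t_0\rfloor-1}\,u_t.
\]
Integrating against $\mu$, dividing by $\mu(u_t)$ and taking the supremum over $f$, we obtain
\[
  \left\|\P_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\right\|_{TV}
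  \leq\frac{2e^{\lambda_0t_0}}{c}\,(1-\delta)^{\lfloor t/t_0\rfloor-1}.
\]
This remains true for $t<t_0$, when the right-hand side exceeds $2$. So~\eqref{eq:cv} holds with
$\gamma=-\log(1-\delta)/t_0$. Taking for $\mu$ any quasi-stationary distribution shows that it equals $\alpha$. Finally, the limit
in~\eqref{eq:cv} is unique, so any measure satisfying~(ii) is the one of Step~2.\qed

\begin{rem}
  Applying~\eqref{eq:doeblin} to $g=u_{t_0}/\varphi$ shows that $e^{\lambda_0t}\P_x(t<\tau_\d)$ converges to
  $\varphi(x)/\alpha(\varphi)$, uniformly in $x$. Together with~\eqref{eq:chain} and Step~2, this also
  gives~\cite[Prop.\,4.2]{CV18}.
\end{rem}

\subsection{Proof that~\eqref{eq:cv} implies (B)}
\label{sec:converse}

Choose $0<a<b$ with $\alpha([a,b])\geq 3/4$, and $t>0$ with $Ce^{-\gamma t}\leq 1/4$. Then~\eqref{eq:cv}, with $\mu=\delta_x$, gives
\[
  u_t(x)\leq 2\,\P_x(a\leq X_t\leq b),\quad\forall x>0.
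\]
By~(F1), the right-hand side is at most $2x/a$, which proves~\eqref{eq:B}. For $x>b$, it is also at most $2\,\P_x(T_b\leq t)$, while
$u_t(x)\geq u_t(b)>0$. Hence $X$ comes down from infinity. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Proposition~\ref{prop:necessary}}
\label{sec:proof-prop}

Fix $x>0$, and set $\kappa=2x\,m([x,\infty))$ and $v(t)=Gu_t(x)=\int_t^\infty u_s(x)\,ds$. Since $u_t$ is non-decreasing, (F2)
gives $v(t)\geq\kappa u_t(x)$. Thus $v(0)\geq\kappa$ and $v'\geq-v/\kappa$ almost everywhere, so that
\[
  v(t_1)\geq\kappa e^{-t_1/\kappa}\geq e^{-(t_1+1)/\kappa}.
\]
On the other hand, (F2) and~\eqref{eq:B} give $v(t_1)\leq 2AMx$. Therefore
\[
  2x\,m([x,\infty))\,\log\frac{1}{2AMx}\leq t_1+1,
\]
and the result follows by letting $x\to 0$.\qed

\end{document}
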